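# Optical conductivity of ballistic nanofractals: the exponent and the phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider independent electrons on fractal networks of thin wires and estimate the Kubo conductivity with its true dipole matrix elements. For any network we bound the absorption by the number of cuts needed to break it into small pieces. For regular or disordered trees of size $L$ and dimension $1<\alpha<2$ we prove a matching lower bound. The conductivity, averaged over any frequency window of fixed relative width, is then of order $(e^2/\hbar)L^\alpha(v_F/\omega)^{2-\alpha}$, and its mean phase tends to $(2-\alpha)\pi/2$. This replaces the law $\omega^{1-\alpha}$ proposed by Carlier and Akulin. We also show that the new law can fail for $\alpha>2$.

## I. Light absorption by ramified conductors

Metal deposited on a surface often grows into branched islands whose size is comparable with the electron mean free path. Electrons cross the branches ballistically and interfere after scattering at the nodes. A single island is hard to contact, so it is natural to look for its fractal dimension in its optical response.

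Carlier and Akulin [1] posed this problem for a binary tree whose branches of generation $g$ have length $La^g$. Its dimension is $\alpha=\ln 2/\ln(1/a)$. A scaling argument led them to a state density proportional to $k^{-\alpha}$ at small momentum $k$. Replacing the Kubo kernel by a single Green function, they obtained $\mathrm{Re}\,\sigma\propto\omega^{1-\alpha}$.

The spectrum of this tree is known rigorously from the work of Naimark and Solomyak [2,3]. It is discrete, and the number of levels grows at *large* momentum as $k^\alpha$ times a log-periodic function. The optical response also depends on the eigenfunctions and is less well understood. Power laws are known for classical diffusion on percolation clusters [4], for clusters of polarizable particles [5] and for self-similar circuits [6]. For coherent electrons, dipole sum rules have been studied on finite wire networks [7], and the conductivity of the Sierpinski carpet has been computed numerically [8]. To our knowledge, no frequency law for a ballistic fractal has been proved from the Kubo formula.

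In this paper we prove that trees of dimension $1<\alpha<2$ obey

$$
\bar\sigma(\omega)\asymp\frac{e^2}{\hbar}\,L^\alpha\lambda^{2-\alpha},\qquad \lambda=\frac{v_F}{\omega},\qquad \frac{Cv_F}{L}\le\omega\le\frac{E_F}{\hbar}. \tag{1}
$$

Here $\bar\sigma$ is the absorptive conductivity averaged over a window of any fixed relative width, and $\asymp$ means that the ratio of the two sides lies between two positive constants. No symmetry of the tree is needed, and no average over disorder or over the Fermi energy is taken. We also find the mean phase of $\sigma$, which contains no undetermined prefactor.

Our upper bound approximates a commutator by finite-rank operators built from step functions. This idea goes back to Birman and Solomyak [9], and Ionescu, Rogers and Teplyaev used it for commutators on fractals [10]. The phase is obtained by Bode's gain–phase argument [11].

We set $\hbar=2m_e=k_B=1$, so that $E_F=k_F^2$ and $v_F=2k_F$. We omit spin and, as in Ref. [1], the Coulomb interaction. Let $\hat{\mathbf x}$ be the polarization vector and $x=\hat{\mathbf x}\cdot\mathbf r$. The conductivity of one fractal at a complex frequency $\zeta$, $\mathrm{Im}\,\zeta>0$, is

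$$
\sigma(\zeta)=2e^2\sum_{E_m<E_n}(f_m-f_n)\,|x_{nm}|^2\,\frac{-i\zeta\,\omega_{nm}}{\omega_{nm}^2-\zeta^2}. \tag{2}
$$

Here $\omega_{nm}=E_n-E_m$, and $f_m=f(E_m)$ is the Fermi function with chemical potential $E_F$ and temperature $T$. For $0<\varepsilon\le1$ the average of $\mathrm{Re}\,\sigma$ over $\ln\omega'$ in the window $\omega\le\omega'\le(1+\varepsilon)\omega$ equals

$$
\bar\sigma(\omega)=\frac{\pi e^2\,S_\varepsilon(\omega)}{\ln(1+\varepsilon)},\qquad 
S_\varepsilon(\omega)=\sum_{\omega\le\omega_{nm}\le(1+\varepsilon)\omega}(f_m-f_n)\,|x_{nm}|^2 . \tag{3}
$$

The problem is thus to estimate the dipole strength $S_\varepsilon$.

## II. The model of a fractal network

### A. Wires and nodes

A network is a bounded connected set of finitely or countably many straight wires, joined at nodes of finite degree. Loops are allowed, and crossings that are not nodes are ignored. The Hamiltonian $H$ is defined by the form

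$$
h[u,w]=\int \bar u'w'\,ds+\int\bar u\,w\,dV , \tag{4}
$$

where $s$ is the arc length. We take this form on continuous functions supported on finitely many wires, and close it. The potential $V\ge0$ consists of a bounded function on the wires and of point scatterers of arbitrary strength at the nodes.

For $V=0$ this gives the Kirchhoff conditions, which at a triple node are the amplitudes $-1/3$ and $2/3$ of Ref. [1]. We assume that the spectrum is discrete. This is automatic for finite networks and is proved below for our trees.

Since $x$ is bounded and $|x'|\le1$, multiplication by $x$ preserves the form domain. The current form

$$
J[u,w]=h[u,xw]-h[xu,w]=\int x'\,(\bar u'w-\bar u\,w')\,ds
$$

satisfies, with $\psi_n$ the normalized eigenfunctions,

$$
|J[u,w]|\le\|u'\|\|w\|+\|u\|\|w'\|,\qquad J[\psi_n,\psi_m]=\omega_{nm}x_{nm}. \tag{5}
$$

### B. Trees of dimension $\alpha$

Consider three trunks leaving a centre, with every branch ending in a node that carries two daughters. Let $V$ be concentrated at the nodes. A branch $b$ has length $\ell_b$. Its reach $Z_b$ is the supremum of the distances along the tree from its beginning to points of $b$ and of its descendants. Let $\nu(\ell)$ be the number of branches with $\ell_b\ge\ell$.

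For $\alpha>1$ we call such a network an *$\alpha$-tree* if there are a length $L$ and a constant $\kappa\ge1$ with the following properties.

1. Every branch has $Z_b\le\kappa\ell_b$, and its daughters have length at least $\ell_b/\kappa$.
2. One has $\nu(\ell)\le\kappa(L/\ell)^\alpha$ for all $\ell$, and $\nu(\ell)\ge\kappa^{-1}(L/\ell)^\alpha$ for $\ell\le L/\kappa$.
3. At every node at least one branch has a unit tangent $\mathbf t$ with $|\hat{\mathbf x}\cdot\mathbf t|\ge1/\kappa$.

The tree of Ref. [1], with angles $2\pi/3$ and $1/2<a<1$, is an $\alpha$-tree for every in-plane polarization. It remains one if each length is multiplied by an arbitrary factor from a fixed compact subinterval of $(0,\infty)$. The angles may also be changed arbitrarily, as long as one angle at each node stays away from $0$ and $\pi$.

Below, $c$ and $C$ denote positive constants that depend at most on $\alpha$, $\kappa$ and $\varepsilon$. Property 2 gives

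$$
\sum_{\ell_b\ge\ell}\ell_b=\ell\,\nu(\ell)+\int_\ell^\infty\nu(t)\,dt\le CL^\alpha\ell^{1-\alpha}. \tag{6}
$$

### C. Cuts and corners

Two geometrical quantities control the absorption of a network. The *cut number* $N(\ell)$ is the least number of interior points of wires whose removal leaves only pieces of Euclidean diameter at most $\ell$.

In an $\alpha$-tree, put $\lceil2\ell_b/\ell\rceil$ equally spaced cuts on every branch with $Z_b>\ell/2$. The descendants of an uncut branch are uncut. Each piece is therefore either a segment shorter than $\ell/2$, or lies within $\ell/2$ of one node. Every cut branch has $\ell_b>\ell/2\kappa$, so Eq. (6) yields

$$
N(\ell)\le\sum_{\ell_b\ge\ell/2\kappa}\Big(1+\frac{2\ell_b}{\ell}\Big)\le C\,(L/\ell)^\alpha\qquad(\ell>0). \tag{7}
$$

A *corner* of size $\ell$ is a node together with two arms. These are the initial segments of length $\ell$ of two of its wires, and $V$ must vanish on them except possibly at the node. The strength of the corner is $|\hat{\mathbf x}\cdot(\mathbf t_1+\mathbf t_2)|$, where the unit tangents point away from the node. Let $M(\ell,\tau)$ be the largest number of corners of size $\ell$ and strength at least $\tau$ whose arms do not overlap.

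In an $\alpha$-tree, take the end node of each branch with $\ell_b\ge2\kappa\ell$. Its three wires have length at least $2\ell$, so arms belonging to different such nodes do not overlap. The identity

$$2\mathbf t_1=(\mathbf t_1+\mathbf t_2)+(\mathbf t_1+\mathbf t_3)-(\mathbf t_2+\mathbf t_3)$$

and property 3 provide a pair of wires of strength at least $2/(3\kappa)$. Hence

$$
M\big(\ell,\tfrac{2}{3\kappa}\big)\ge\nu(2\kappa\ell)\ge c\,(L/\ell)^\alpha\qquad(\ell\le L/2\kappa^2). \tag{8}
$$

## III. Green function and dipole transitions

### A. State density

Let $\mathcal N(k)$ be the number of levels with $E_n\le k^2$. For an $\alpha$-tree we estimate it by standard variational bracketing.

Split the tree into rays. Three rays start at the centre. At each node the arriving ray continues into one daughter, and the other daughter starts a new ray. A ray starting with the branch $b$ has length $r\le Z_b\le\kappa\ell_b$.

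A function supported on finitely many branches vanishes near the far end of each ray. Dropping $V$ and the continuity between different rays can only lower the levels. It leaves independent intervals with momenta $(j-\frac12)\pi/r$, $j\ge1$. Such an interval has no momentum up to $k$ if $r<\pi/2k$, and at most $2kr/\pi$ of them otherwise. By Eq. (6) the total is at most $C(kL)^\alpha$, and in particular the spectrum is discrete.

Conversely, each branch with $\ell_b\ge\pi/k$ supports the trial function $\sin(\pi s/\ell_b)$, so $\mathcal N(k)\ge\nu(\pi/k)$. With $Z$ the largest reach of a trunk, we obtain

$$
\mathcal N(k)=0\quad(k<\pi/2Z),\qquad \mathcal N(k)\asymp(kL)^\alpha\quad(kL\ge\pi\kappa). \tag{9}
$$

For the regular tree this is a coarser form of Refs. [2,3]. That tree has infinite total length and needs no boundary condition at its tips [12], so the gap is not an artefact of our definition of $H$.

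There is thus no band of states near zero energy. The law $k^{-\alpha}$ arises in Ref. [1] when the propagation factor $e^{2ikLa^g}$ is replaced by unity. The discarded term is of order $k$, and for $\alpha>1$ it dominates the retained term $k^\alpha$.

### B. Upper bound on the dipole strength

Now take any network at $T=0$, with $E_F\ge0$ and $\omega>0$. Let $P$ project on the occupied levels $E_m\le E_F$, and put

$$
G=(H-E_F-i\omega)^{-1},\qquad B=\omega\,[G,x].
$$

For a transition counted in Eq. (3), write $y=E_F-E_m\ge0$ and $y'=E_n-E_F>0$. Then $y+y'=\omega_{nm}\in[\omega,2\omega]$, whence $0\le yy'\le\omega^2$ and

$$
|B_{nm}|^2=\frac{\omega^2\omega_{nm}^2|x_{nm}|^2}{(y^2+\omega^2)(y'^2+\omega^2)}
=\frac{\omega^2\omega_{nm}^2|x_{nm}|^2}{\omega^2\omega_{nm}^2+(yy'-\omega^2)^2}\ge\frac12|x_{nm}|^2 .
$$

In terms of the Hilbert–Schmidt norm this gives

$$
S_\varepsilon(\omega)\le2\,\|(1-P)BP\|_{\rm HS}^2 . \tag{10}
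$$

We need two facts about the singular values of $B$. The first expresses the finite velocity of the electrons. One has $\langle u,Bw\rangle=-\omega J[G^*u,Gw]$ and $\|G\|\le1/\omega$. Since $V\ge0$,

$$
\|(Gw)'\|^2\le\sup_{E\ge0}\frac{E}{(E-E_F)^2+\omega^2}\,\|w\|^2\le\frac{E_F+\omega}{\omega^2}\,\|w\|^2 ,
$$

and the same holds for $G^*$. Equation (5) then yields

$$
\|B\|\le\Lambda,\qquad \Lambda=\frac{2\sqrt{E_F+\omega}}{\omega}. \tag{11}
$$

The second fact expresses that a wire carries a single channel. Make $N(\ell)$ cuts that leave pieces of diameter at most $\ell$. Choose a function $\phi$, constant on each piece, with $|x-\phi|\le\ell/2$. Let $G_D$ be the Green operator with the condition $u=0$ imposed at the cuts. It acts on each piece separately and therefore commutes with $\phi$.

If $Gw$ vanishes at all the cuts, then $Gw=G_Dw$. Hence $G-G_D$ has rank at most $N(\ell)$, and

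$$
\operatorname{rank}\,[G,\phi]=\operatorname{rank}\,[G-G_D,\phi]\le2N(\ell). \tag{12}
$$

For real $y$ the number $\omega/(y-i\omega)$ lies on the circle of radius $1/2$ centred at $i/2$. So $\|\omega G-i/2\|\le1/2$, and

$$
\|B-\omega[G,\phi]\|=\|[\omega G-i/2,\;x-\phi]\|\le\ell/2 . \tag{13}
$$

By Eqs. (12) and (13), $B$ has at most $2N(\ell)$ singular values greater than $\ell/2$. The same is true of $(1-P)BP$, whose rank is moreover at most $\mathcal N(k_F)$ and whose norm is at most $\Lambda$.

If $n(t)$ counts the singular values greater than $t$, the squared Hilbert–Schmidt norm is $\int_0^\infty 2t\,n(t)\,dt$. Putting $t=\ell/2$ in this integral and using Eq. (10), we arrive at

$$
\boxed{\;S_\varepsilon(\omega)\le\int_0^{2\Lambda}\ell\,\min\{2N(\ell),\,\mathcal N(k_F)\}\,d\ell\;} \tag{14}
$$

This holds for every network with discrete spectrum, whatever its loops and its potential $V\ge0$.

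### C. Lower bound on the dipole strength

We again take any network at $T=0$, now with $0<\omega\le E_F$. In this subsection $C$ denotes absolute constants. Fix $0<\tau\le2$ and put

$$
\ell=R\lambda,\qquad R=\frac{C_0}{\varepsilon^2\tau},
$$

where $C_0$ is a sufficiently large absolute constant. We show that each corner of size $\ell$ and strength at least $\tau$ contributes to the window.

Let $\omega_0=(1+\varepsilon/2)\omega$ and $k_\pm^2=E_F\pm\omega_0/2$. Let $P_\pm$ project on the levels with $|E_n-k_\pm^2|\le\varepsilon\omega/4$. The levels in $P_-$ are occupied and those in $P_+$ are empty. Every transition between them has $\omega\le\omega_{nm}\le(1+\varepsilon)\omega$.

Put $K=k_++k_-$ and $q=k_+-k_-$. Then $Kq=\omega_0$ and $3E_F\le K^2\le4E_F$, so that

$$
q\ge1/\lambda,\qquad K/q\ge k_F\lambda\ge2 . \tag{15}
$$

Unfold a corner into the interval $-\ell\le s\le\ell$, with the node at $s=0$. Fix a smooth even real function $\chi$ supported in $(-1,1)$, with $\chi(0)=1$ and $\int\chi^2\le1$. Define

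$$
u_\pm(s)=\ell^{-1/2}\chi(s/\ell)\sin k_\pm s
$$

on the two arms, and $u_\pm=0$ elsewhere.

A smooth odd function of $s$ vanishes at the node, and its two outgoing derivatives cancel. It therefore satisfies the node conditions, whatever other wires or point scatterer are present there. Its second derivative is again odd, so $u_\pm$ lies in the domain of $H^2$. Since $k_F\ell\ge1$, differentiation gives

$$
\|u_\pm\|\le1,\qquad\|u_\pm'\|\le Ck_F,\qquad\|(H-k_\pm^2)^2u_\pm\|\le Ck_F^2/\ell^2 .
$$

The remainder $r_\pm=(1-P_\pm)u_\pm$ involves only energies $E$ with $d=|E-k_\pm^2|>\varepsilon\omega/4$. We have $E\le k_\pm^2+d$, and both $d^{-4}$ and $(k_\pm^2+d)d^{-4}$ decrease with $d$. The spectral theorem therefore gives

$$
\|r_\pm\|\le\frac{C}{(\varepsilon R)^2},\qquad\|r_\pm'\|\le h[r_\pm,r_\pm]^{1/2}\le\frac{Ck_F}{(\varepsilon R)^2}.
$$

By Eq. (5), the projections change the current matrix element only slightly:

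$$
\big|J[P_+u_+,P_-u_-]-J[u_+,u_-]\big|\le\frac{Ck_F}{(\varepsilon R)^2}. \tag{16}
$$

The unprojected element is explicit. The derivatives of $\chi$ cancel in the Wronskian,

$$
u_+'u_--u_+u_-'=\frac{\chi^2(s/\ell)}{2\ell}\,(q\sin Ks-K\sin qs),
$$

which is odd in $s$. Also $x'=\hat{\mathbf x}\cdot\mathbf t_1$ for $s>0$ and $x'=-\hat{\mathbf x}\cdot\mathbf t_2$ for $s<0$. Two integrations by parts give, for $p>0$,

$$
\int_0^\ell\chi^2(s/\ell)\sin ps\,ds=\frac1p\Big[1+O\Big(\frac1{p\ell}\Big)\Big].
$$

Using $K\ell\ge q\ell\ge R$ and Eq. (15), we find

$$
|J[u_+,u_-]|\ge\frac{\tau}{2\ell}\,\frac Kq\Big(1-\frac{q^2}{K^2}-\frac CR\Big)\ge\frac{\tau k_F}{4R}. \tag{17}
$$

For large $C_0$ the error (16) is at most half of the right side of Eq. (17).

Corners with non-overlapping arms give mutually orthogonal operators $|u_+\rangle\langle u_-|$, each of Hilbert–Schmidt norm at most one. Bessel's inequality therefore yields

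$$
\sum_{n\in P_+,\;m\in P_-}\omega_{nm}^2|x_{nm}|^2\ge M(\ell,\tau)\Big(\frac{\tau k_F}{8R}\Big)^2 .
$$

Since $\omega_{nm}\le2\omega$ and $k_F/\omega=\lambda/2$, the result is

$$
\boxed{\;S_\varepsilon(\omega)\ge\Big(\frac{\tau\lambda}{32R}\Big)^2M(R\lambda,\tau)\;} \tag{18}
$$

The rest of the network has not entered the argument. Interference elsewhere cannot remove this absorption from the window.

## IV. Response of nanofractals to an infrared field

### A. Absorption of an isolated tree

Take an $\alpha$-tree with $1<\alpha<2$. At $T=0$, substitution of Eq. (7) in Eq. (14) gives a convergent integral:

$$
S_\varepsilon(\omega)\le CL^\alpha\Lambda^{2-\alpha}\qquad(\omega>0). \tag{19}
$$

Substitution of Eq. (8) in Eq. (18) gives

$$
S_\varepsilon(\omega)\ge cL^\alpha\lambda^{2-\alpha}\qquad(Cv_F/L\le\omega\le E_F). \tag{20}
$$

Both bounds persist for $0<T\le E_F$. Indeed, $f_m-f_n=\int_{E_m}^{E_n}(-f')\,dE$. So $S_\varepsilon$ is the average, with weight $-f'(E)$, of its zero-temperature value at Fermi energy $E$, and that value vanishes for $E<0$.

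The average of $(|E|+\omega)^{1-\alpha/2}$ is at most $C(E_F+\omega)^{1-\alpha/2}$, which preserves Eq. (19). The interval $E_F\le E\le2E_F$ has weight greater than $1/5$, which preserves Eq. (20).

For $\omega\le E_F$ one has $\Lambda\le\sqrt2\,\lambda$, and we obtain the main result. *For every $\alpha$-tree with $1<\alpha<2$, every $0<\varepsilon\le1$ and every $0\le T\le E_F$,*

$$
\boxed{\;c\,e^2L^\alpha\Big(\frac{v_F}{\omega}\Big)^{2-\alpha}\le\bar\sigma(\omega)\le C\,e^2L^\alpha\Big(\frac{v_F}{\omega}\Big)^{2-\alpha}\;} \tag{21}
$$

*throughout $Cv_F/L\le\omega\le E_F$, with constants depending only on $\alpha$, $\kappa$ and $\varepsilon$.*

The tree consists of about $(L/\lambda)^\alpha$ parts of size $\lambda$. In total it absorbs as if each part were a disc of area $\lambda^2$ with sheet conductivity $e^2/\hbar$.

The law stops at $\omega\sim v_F/L$. Since $N(\ell)=0$ for $\ell\ge2Z$, Eq. (14) gives $\bar\sigma\le Ce^2L^2$ at all frequencies. This excludes the low-frequency divergence $\omega^{1-\alpha}$ of Ref. [1].

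### B. Dispersion and phase

The dispersive part of the response, which Ref. [1] could not fix from the Kramers–Kronig relations, follows from Eq. (2). On the imaginary axis, $\zeta=ir$, the last factor in Eq. (2) is $r\omega_{nm}/(\omega_{nm}^2+r^2)$. On the octave $2^jr\le\omega_{nm}\le2^{j+1}r$ it is at most $2^{1-|j|}$, and for $j=0$ it is at least $2/5$.

For $r\le E_F$, Eq. (19) gives

$$
S_1(2^jr)\le CL^\alpha(v_F/r)^{2-\alpha}\max\{1,2^{-j(2-\alpha)}\}.
$$

The sum over all integers $j$ converges because $\alpha>1$. Together with Eq. (20) this proves

$$
\sigma(ir)\asymp e^2L^\alpha(v_F/r)^{2-\alpha}\qquad(Cv_F/L\le r\le E_F). \tag{22}
$$

Now let $\zeta=re^{i\theta}$ with $0<\theta\le\pi/2$. For real $\Omega$,

$$
(\Omega^2+r^2)\sin\theta\le|\Omega^2-\zeta^2|\le\Omega^2+r^2,\qquad
\mathrm{Re}\,\frac{-i\zeta}{\Omega^2-\zeta^2}=\frac{r(\Omega^2+r^2)\sin\theta}{|\Omega^2-\zeta^2|^2}.
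$$

Applying these relations to each term of Eq. (2), we get

$$
\sigma(ir)\sin\theta\le\mathrm{Re}\,\sigma(\zeta)\le|\sigma(\zeta)|\le\frac{\sigma(ir)}{\sin\theta}. \tag{23}
$$

For lines of fixed relative width, that is for fixed $\theta$, the power law thus holds pointwise in frequency for both $\mathrm{Re}\,\sigma$ and $|\sigma|$.

Since $\mathrm{Re}\,\sigma>0$, the function $\ln\sigma$ is analytic in the variable $\ln r+i\theta$. Its imaginary part $\arg\sigma$ vanishes at $\theta=\pi/2$. Integration of the Cauchy–Riemann equation $\partial_\theta\arg\sigma=\partial_{\ln r}\ln|\sigma|$ over a rectangle gives

$$
\int_{r_1}^{r_2}\arg\sigma(re^{i\theta})\,\frac{dr}{r}=\int_\theta^{\pi/2}\ln\left|\frac{\sigma(r_1e^{i\theta'})}{\sigma(r_2e^{i\theta'})}\right|d\theta' .
$$

Let $r_1<r_2$ lie in the range of Eq. (22). By Eqs. (22) and (23), the integrand on the right differs from $(2-\alpha)\ln(r_2/r_1)$ by at most $C+2|\ln\sin\theta'|$. This difference is integrable down to $\theta'=0$. Hence, uniformly in $\theta$,

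$$
\boxed{\;\frac1{\ln(r_2/r_1)}\int_{r_1}^{r_2}\arg\sigma(re^{i\theta})\,\frac{dr}{r}=(2-\alpha)\Big(\frac\pi2-\theta\Big)+O\Big(\frac1{\ln(r_2/r_1)}\Big)\;} \tag{24}
$$

For narrow lines the mean phase over a wide band is therefore $(2-\alpha)\pi/2$.

At $T=0$ the function $\sigma$ is meromorphic, and dominated convergence allows us to set $\theta=0$. On the real axis the phase is $\pm\pi/2$, apart from isolated poles and zeros. The response is thus inductive on a fraction $(3-\alpha)/2$ of the logarithmic frequency interval and capacitive on the rest, with the same error as in Eq. (24).

### C. Random, finite and merging fractals

Equations (21)–(24) use the geometry only through Eqs. (7) and (8). Bounded distortions of the lengths, changes of the angles and repulsive point scatterers at the nodes are already included.

Disorder may also accumulate from generation to generation. Let the pairs $(a_1,a_2)$ of daughter-to-mother length ratios be independent and identically distributed over the nodes. Let their values lie in a compact subset of $(0,1)^2$, and suppose that the logarithms of the ratios are not confined to a lattice. Define $\alpha$ by

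$$
\langle a_1^\alpha+a_2^\alpha\rangle=1 .
$$

The branches form a general branching process with birth times $\ln(L/\ell_b)$ and exactly two offspring per individual. By Nerman's theorem [13], $\ell^\alpha\nu(\ell)$ almost surely tends to a finite positive limit as $\ell\to0$. This gives property 2 of Sec. II B, and property 1 follows from the bounds on the ratios. If $1<\alpha<2$ and property 3 holds, then Eqs. (21)–(24) hold for almost every sample, with sample-dependent constants.

A real tree has finitely many generations. Remove every branch shorter than $\ell_0$ together with its descendants. The cut number does not increase. The corners counted in Eq. (8) survive when $2\ell\ge\ell_0$, because by property 1 all the branches involved and their ancestors have length at least $2\ell$. The results therefore remain valid for $\lambda\ge\ell_0$.

Finally, one may add wires between nodes and so create loops. This does not affect the corners. The results hold as long as the spectrum stays discrete and the cut number still obeys Eq. (7).

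### D. Trees of dimension two and higher

For $\alpha\ge2$ the lower bound (20) still holds, but the integral (14) is now controlled by $\mathcal N(k_F)\le C(k_FL)^\alpha$. At $T=0$ and $\omega\le E_F$ it gives

$$
S_\varepsilon\le CL^2\ln(k_F\lambda)\quad(\alpha=2),\qquad S_\varepsilon\le CL^\alpha k_F^{\alpha-2}\quad(\alpha>2). \tag{25}
$$

We show that the second bound is attained in order of magnitude at arbitrarily small $\omega/E_F$.

Take the tree of Ref. [1] with $a>2^{-1/2}$. Let $d=La^{g+1}$, and change the length of the branches of one generation $g\ge1$ to $\beta d$. We use $d$ as the unit of length in the construction.

Consider functions that are odd under the exchange of the two subtrees leaving a node, depend on each subtree only on the distance $t$ from that node, and vanish elsewhere. They form an invariant subspace [2,3]. On it $H$ is a Sturm–Liouville operator with a Dirichlet condition at $t=0$ and simple eigenvalues. Its weight $w(t)$ is the number of branches of one subtree at distance $t$.

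Let a branch of generation $g$ run from the node $v$ to the node $v'$. Let $W(t)$ be the lowest odd state of $v'$, and $p^2$ its energy. Neither depends on $g$ or $\beta$.

For $\beta=\pi/p$, the node $v$ has an odd state $U$ of the same energy. It equals $\sin pt$ for $t\le\beta$ and $\gamma W(t-\beta)$ beyond. The Kirchhoff condition fixes $\gamma\neq0$ through $2\gamma W'(0)=-p$.

Rescaling the first interval to a fixed length shows that this simple eigenvalue and its eigenfunction depend analytically on $\beta$. First-order perturbation theory gives

$$
\frac{dE}{d\beta}=-\frac{1}{\beta\,\|U\|^2}\int_0^\beta\big(U'^2+EU^2\big)\,dt<0 .
$$

A slight decrease of $\beta$ thus moves $U$ to the energy $p^2(1+\delta)$, for any sufficiently small $\delta>0$.

Let $\mathbf t_1,\mathbf t_2$ be the directions of the daughters at $v'$. Each later branching multiplies the mean direction by $\cos(\pi/3)$. So the mean position at distance $t$ in subtree $j$ is $\mathbf r_{v'}+\rho(t)\,\mathbf t_j$, with $\rho>0$ bounded. At $\delta=0$ the dipole element between $U$ and $W$ is therefore a nonzero multiple of

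$$
\hat{\mathbf x}\cdot(\mathbf t_1-\mathbf t_2)\int W^2\rho\,w\,dt .
$$

For at least one of the two nodes $v'$ adjacent to $v$, one has $|\hat{\mathbf x}\cdot(\mathbf t_1-\mathbf t_2)|\ge\sqrt3/2$. By continuity, the dipole element for that node exceeds $cd$ for all small $\delta$.

Restore the units and take $E_F=p^2(1+\delta/2)/d^2$ and $\omega=\delta p^2/d^2$. The $3\cdot2^{g-1}$ nodes $v$ contribute transitions between states with disjoint supports, all at this frequency. Hence

$$
S_\varepsilon(\omega)\ge c\,2^gd^2\asymp L^\alpha k_F^{\alpha-2}=(k_F\lambda)^{\alpha-2}\,L^\alpha\lambda^{2-\alpha}.
$$

Here $k_F\lambda\simeq2/\delta$ is arbitrarily large, and $\lambda\ll L$ once $g$ is large. All these trees are $\alpha$-trees with a common $\kappa$. So Eq. (21) cannot be extended to any $\alpha>2$. At $\alpha=2$ our two bounds differ by a logarithm, and we leave this case open.

## V. Prospects for observation

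A dilute free-standing layer with $n_s$ fractals per unit area has, to first order, the reflection amplitude $-2\pi n_s\sigma/c_{\rm light}$. By Eqs. (22) and (23), for lines of fixed relative width its magnitude is of the order of the fine-structure constant times $n_sL^\alpha\lambda^{2-\alpha}$.

We take the parameters of Ref. [1]: $v_F\approx3\times10^6$ m/s, $E_F\approx5$ eV and $\alpha=1.41$. A radius of 100 nm corresponds to $L\approx40$ nm, and we take $\ell_0\approx1$ nm. The scales $\hbar v_F/L$ and $\hbar v_F/\ell_0$ that delimit the power law are then about 0.05 eV and 2 eV. The predicted exponent is $-0.59$, and the mean phase is about $53^\circ$.

The exponent of Ref. [1] would be $-0.41$. More importantly, the two laws have opposite trends: according to Eq. (21), the absorption spectrum becomes flatter as the dimension increases.

Our results are asymptotic in $L/\lambda$, and the constants have not been optimized. We have determined the exponent and the mean phase, but not the exact amplitude, which may oscillate with $\omega$ and $k_F$. Coulomb screening and the finite width of real wires lie outside the model. Within it, the slope of the absorption and the ellipsometric phase give two measurements of the same fractal dimension.
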